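\documentclass[12pt]{amsart}

\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\DeclareMathOperator{\image}{image}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Rplus}{\R_{>0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssminus}{\smallsetminus}
\newcommand{\Inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title[A short proof of the contact convexity package]
{A short proof of the convexity package for contact momentum maps}
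\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider an effective action of a torus $T$ on a compact connected
cooriented contact manifold. Chiang and Karshon, extending a theorem of
Lerman, showed that when $\dim T>2$ the momentum map on the
symplectization has a convex polyhedral momentum cone, has connected
nonzero level sets, and is open onto its image. We deduce their theorem
directly from the local normal form, by showing that the possibility of
lifting a segment is an open condition and, away from the origin, a
closed one. The proof also settles a case that they left open: the same
conclusions hold when $\dim T=2$ and the zero level set is nonempty.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

When a torus acts on a compact connected symplectic manifold with a
momentum map, that map has connected level sets and is an open map onto
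a convex polytope \cite{At,GS,Sj}. Chiang and Karshon \cite{CK} call
these statements the ``convexity package'', and they prove the following
contact version of it. Suppose that a torus $T$ of dimension greater
than two acts effectively on a compact connected cooriented contact
manifold $M$. Write $\Psi$ for the momentum map on the symplectization,
and $C(\Psi)=\{0\}\cup\image\Psi$ for the \emph{momentum cone}. Then:
\begin{itemize}
\item[(C1)] $C(\Psi)$ is convex and polyhedral;
\item[(C2)] $\Psi\Inv(\mu)$ is connected whenever $\mu\neq0$;
\item[(C3)] $\Psi$ takes open sets to relatively open subsets of its image.
\end{itemize}
Lerman \cite{Le} had obtained (C1) and (C2) under the assumption that
$\Psi$ does not vanish.

The purpose of this paper is to give a short proof of this result,
together with the finer statement about paths that accompanies it in
\cite[Theorem~9.12]{CK}. The full statement is Theorem~\ref{main}.

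\bigskip

We begin with notation, which stays in force through
Section~\ref{sec:global}.

Let $M$ be a compact connected manifold with a cooriented contact
structure, and let a torus $T$, with Lie algebra $\ft$, act effectively
on $M$ and preserve this structure. By averaging, we choose an invariant
contact form $\alpha$ that induces the coorientation. The
\emph{symplectization} is
$$ Q=M\times\Rplus $$
with the symplectic form $d(t\alpha)$, where $t\in\Rplus$. The action of
$T$ on the first factor of $Q$ is Hamiltonian, with \emph{contact
momentum map}
$$ \Psi\co Q\to\ft^*,\qquad \Psi(x,t)=t\,\Psi_\alpha(x),\qquad
   \langle\Psi_\alpha(x),X\rangle=\alpha(X_M(x)). $$
Here $X_M$ is the vector field generated by $X\in\ft$. The action is
\emph{transverse} if $0\notin\image\Psi$. For $\lambda>0$ and $q=(x,t)$
we write $\lambda q=(x,\lambda t)$, so that
$\Psi(\lambda q)=\lambda\Psi(q)$. A subset of $Q$ is \emph{conical} if it
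is invariant under these dilations. We fix an inner product on $\ft^*$.
All cones in $\ft^*$ have their vertex at the origin.

\begin{Remark}
Chiang and Karshon leave open whether (C1), (C2), and (C3) hold for
nontransverse actions of two dimensional tori; see Remark~1.5 and
Section~10 of \cite{CK}. They do hold. Our argument for nontransverse
actions only needs $\dim T\geq2$.
\end{Remark}

\begin{Remark} \label{correction}
One of the consequences listed in \cite[Theorem~9.12]{CK} needs a small
correction. Part~(5) there says that, for a nontransverse action,
$\Psi\Inv(A)$ is connected for every convex set $A\neq\{0\}$. The
hypothesis should read $A\cap\image\Psi\neq\{0\}$. In the cases that this
removes, $\Psi\Inv(A)$ is the zero level set, and the assertion can fail;
see Example~\ref{ex:zero}. We prove part~(5) with the corrected
hypothesis and all the other parts as they stand.
\end{Remark}

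Here is the idea of the proof. Say that a point $p$ of $Q$ \emph{sees} a
point $q$ if some path from $p$ to $q$ is carried by $\Psi$ to a weakly
monotone parametrization of the segment $[\Psi(p),\Psi(q)]$.

In Section~\ref{sec:local} we cover $Q$ by \emph{conical} open sets, in
each of which all points see each other. Since $M$ is compact, finitely
many of these sets suffice. This finiteness is our substitute for
properness of $\Psi$.

In Section~\ref{sec:chains} we show that the set of points seen by $p$ is
open, and that it is closed within the set of those $q$ for which
$[\Psi(p),\Psi(q)]$ misses the origin.

In Section~\ref{sec:global} we conclude by connectedness. If
$\Psi(p)\neq0$, the points $q$ that we had to exclude lie over the line
$\R\Psi(p)$. When $\dim T>2$ this line has codimension at least two, and
such a set of points cannot disconnect $Q$. For a nontransverse action, a
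variant of the argument excludes only the points over the origin.
Section~\ref{sec:examples} contains examples that delimit the theorem.

Apart from elementary topology and convex geometry, we quote two results:
the local normal form for Hamiltonian torus actions and the principal
orbit theorem. We use no convexity theorem for momentum maps, no
local--to--global principle, and no result of \cite{CK} or \cite{Le}.

\medskip

The earlier proofs normalize $\Psi$ to a map into the unit sphere and
study shortest paths. Lerman \cite{Le} applies the convexity theorem for
proper momentum maps over half--spaces, and then works with geodesics in
the space of components of level sets. Chiang and Karshon \cite{CK}
develop a local--to--global principle for maps to spheres, excise a
neighborhood of the zero level set, and control the excision by a second
use of the normal form, on a hypersurface transverse to the Reeb flow.
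None of these steps is needed below.

Several of our ingredients do come from earlier work. The passage from
local to global convexity of momentum maps goes back to Condevaux, Dazord,
and Molino \cite{CDM}; for later forms see \cite{HNP,BOR,BK,RS}. Its
formulation through monotone lifts of segments is due to Bjorndahl and
Karshon \cite{BK}. Zung \cite[\S3.3]{Zu} proves convexity statements for
locally convex affine manifolds by considering the union of the straight
lines that issue from one point, and our open--and--closed argument is in
that spirit. The cones $C_q$ below are the usual local momentum cones
\cite{GS,Sj}. The observation that their vertex can be placed at the
origin, the rescaling of paths, and the use of Carath\'eodory's theorem,
all in Lemma~\ref{local}, appear in \cite[Lemmas~9.2 and~6.1, and
Section~8]{CK}. The last step in our proof of polyhedrality follows
\cite{Le} and \cite[Lemma~9.10]{CK}.

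\section{Local properties of the momentum map}
\label{sec:local}

\begin{Definition}
A path $\gamma\co[0,1]\to Q$ from $p$ to $q$ is \emph{straight} if
$$ \Psi(\gamma(\tau))=(1-s(\tau))\,\Psi(p)+s(\tau)\,\Psi(q) $$
for some continuous nondecreasing function $s$ from $[0,1]$ onto $[0,1]$.
It is \emph{affine} if this holds with $s(\tau)=\tau$. We say that $p$
\emph{sees} $q$ if there is a straight path from $p$ to $q$. A
\emph{patch} is an open conical subset $U$ of $Q$ such that any two points
of $U$ are joined by an affine path in $U$.
\end{Definition}

Seeing is a symmetric relation. Two points with the same value of $\Psi$
see each other exactly if they are joined by a path in their level set.
A straight path remains straight if we extend it, at either end, by a path
in a level set.

We use the local normal form of Guillemin--Sternberg \cite{GS2} and Marle
\cite{Ma} in the following form. Let $q\in Q$, let $H$ be its stabilizer,
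let $\fh$ be the Lie algebra of $H$, and let $\fh^0\subset\ft^*$ be the
annihilator of $\fh$. There are vectors $\eta_1,\ldots,\eta_\ell\in\ft^*$
and coordinates $(\theta,\nu,z)\in\R^d\times\fh^0\times\C^\ell$ on a
neighborhood of $q$, centered at $q$, in which
\begin{equation} \label{normal form}
 \Psi(\theta,\nu,z)=\Psi(q)+\nu+\frac12\sum_{j=1}^\ell|z_j|^2\eta_j .
\end{equation}
(These coordinates come from the model $T\times_H\C^\ell\times\fh^0$ and a
local section of $T\to T/H$. The $\eta_j$ are the isotropy weights, lifted
from $\fh^*$ to $\ft^*$.)

\begin{Lemma} \label{local}
For each $q\in Q$ there is a convex polyhedral cone $C_q\subset\ft^*$ with
the following properties.
\begin{enumerate}
\item[(a)] Every open conical set that contains $q$ contains a patch that
contains $q$.
\item[(b)] The image of any neighborhood of $q$ contains a neighborhood of
$\Psi(q)$ in $C_q$.
\item[(c)] For every patch $U$ that contains $q$,
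$$ C_q=\Psi(U)+\R\Psi(q). $$
In particular, $C_q$ contains $\Psi(U)$ and $\R\Psi(q)$, and if
$\Psi(q)=0$ then $C_q=\Psi(U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the notation of \eqref{normal form}, set
$$ C_q=\fh^0+\R_{\geq0}\,\eta_1+\ldots+\R_{\geq0}\,\eta_\ell . $$
This cone is finitely generated, hence closed and polyhedral. If $q=(x,t)$
and $X\in\fh$, then $X_M(x)=0$. So $\Psi(q)\in\fh^0$. It follows that
$\R\Psi(q)\subset C_q$ and that $\Psi$ maps the coordinate neighborhood
into $C_q$.

(a) Choose $\eps>0$ so small that the box
$$ B=\{\,\|\theta\|<\eps,\ \|\nu\|<\eps,\ |z_j|<\eps\text{ for all }j\,\} $$
lies in the coordinate neighborhood and in the given conical set. Given
$q_0,q_1\in B$, interpolate linearly between their values of $\theta$,
$\nu$, $|z_j|^2$, and $\arg z_j$, choosing any argument for a coordinate
that vanishes. By \eqref{normal form}, the result is an affine path
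$\gamma$ in $B$ from $q_0$ to $q_1$. For $\lambda_0,\lambda_1>0$, put
$\lambda(\tau)=(1-\tau)\lambda_0+\tau\lambda_1$. The path
$$ \tau\mapsto\lambda(\tau)\,
   \gamma\bigl(\tau\lambda_1/\lambda(\tau)\bigr) $$
runs from $\lambda_0q_0$ to $\lambda_1q_1$, and its image under $\Psi$ is
$(1-\tau)\lambda_0\Psi(q_0)+\tau\lambda_1\Psi(q_1)$. So $\Rplus\cdot B$ is
a patch.

(b) The cone $C_q$ is generated by the $\eta_j$, a basis of $\fh^0$, and
the negatives of the basis vectors. By Carath\'eodory's theorem, each
$v\in C_q$ is a nonnegative combination of a linearly independent set of
these generators. There are finitely many such sets, so the coefficients
are bounded by a constant times $\|v\|$. Hence
$v=\nu+\frac12\sum|z_j|^2\eta_j$, where $\nu$ and $z$ are small if $v$ is
small. Now take $v=\mu-\Psi(q)$ for $\mu\in C_q$ close to $\Psi(q)$, and
use \eqref{normal form}.

(c) Let $q'\in U$. An affine path from $q$ to $q'$ starts out in the
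coordinate neighborhood, so $(1-\tau)\Psi(q)+\tau\Psi(q')\in C_q$ for
small $\tau>0$. Since $\R\Psi(q)\subset C_q$, we get
$\Psi(q')+\R\Psi(q)\subset C_q$. Conversely, let $v\in C_q$. By (b), for
small $\eps>0$ there is $q'\in U$ with $\Psi(q')=\Psi(q)+\eps v$. Then
$v=\Psi(\eps\Inv q')-\eps\Inv\Psi(q)$, and $\eps\Inv q'\in U$.
\end{proof}

The next lemma is the only place where effectiveness of the action enters.

\begin{Lemma} \label{codim}
The image of $\Psi$ has nonempty interior. If $L\subset\ft^*$ is a linear
subspace of codimension at least two, then every subset of $Q$ that
contains $Q\ssminus\Psi\Inv(L)$ is connected and dense.
\end{Lemma}

\begin{proof}
The principal orbit theorem \cite[Theorem~IV.3.1]{Br} says that the union
$Q_0$ of the principal orbits in the connected manifold $Q$ is open and
dense, and that $Q_0/T$ is connected. As $T$ is connected, so is $Q_0$. As
$T$ is abelian, all points of $Q_0$ have the same stabilizer, and this
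stabilizer is trivial because the action is effective. By
\eqref{normal form}, $\Psi$ is a submersion on $Q_0$. This gives the first
claim. It also shows that $Q_0\cap\Psi\Inv(L)$ is a closed submanifold of
$Q_0$ of codimension at least two. Therefore $Q_0\ssminus\Psi\Inv(L)$ is
connected and dense in $Q$, and so is every larger subset of $Q$.
\end{proof}

\section{Chains}
\label{sec:chains}

\begin{Definition}
A \emph{chain} from $p$ to $q$ consists of points $p=q_0,q_1,\ldots,q_m=q$,
patches $U_1,\ldots,U_m$, and parameters
$0=s_0\leq s_1\leq\ldots\leq s_m=1$, such that $U_j$ contains $q_{j-1}$
and $q_j$, and
$$ \Psi(q_j)=(1-s_j)\,\Psi(p)+s_j\,\Psi(q) \qquad\text{for all }j. $$
\end{Definition}

A point $p$ sees $q$ if and only if there is a chain from $p$ to $q$.
Indeed, given a chain, we concatenate affine paths in its patches. Given a
straight path, we subdivide it into pieces that lie in patches.

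\begin{Lemma}[Openness] \label{open}
Suppose that we are given a chain from $p$ to $q$. Then $\Psi(p)\in C_q$,
and for every $q'$ sufficiently close to $q$ there is a chain from $p$ to
$q'$ with the same patches and the same parameters.
\end{Lemma}

\begin{proof}
Write $a=\Psi(p)$. We first show, by induction on $j$, that
$a\in C_{q_j}$. This holds for $j=0$. If $s_j=s_{j-1}$, then
$C_{q_j}=C_{q_{j-1}}$, by Lemma~\ref{local}(c) applied to $U_j$. If
$s_j>s_{j-1}$, then
$$ a=\frac{s_j\,\Psi(q_{j-1})-s_{j-1}\,\Psi(q_j)}{s_j-s_{j-1}}
   \ \in\ \Psi(U_j)+\R\Psi(q_j)=C_{q_j}. $$

By Lemma~\ref{local}(b), there is $\delta>0$ such that, for $0<j<m$, every
point of $C_{q_j}$ at distance less than $\delta$ from $\Psi(q_j)$ belongs
to $\Psi(U_j\cap U_{j+1})$. Let $q'\in U_m$ satisfy
$\|\Psi(q')-\Psi(q)\|<\delta$, and set
$$ \mu_j=(1-s_j)\,a+s_j\,\Psi(q'). $$
Then $\|\mu_j-\Psi(q_j)\|<\delta$ for all $j$. Starting from $q'_m=q'$ and
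working backwards, we find points $q'_j\in U_j\cap U_{j+1}$ with
$\Psi(q'_j)=\mu_j$, for $0<j<m$. Suppose that $q'_{j+1}\in U_{j+1}$ has
been found. Then $\mu_{j+1}\in\Psi(U_{j+1})\subset C_{q_j}$. Also
$a\in C_{q_j}$, and $\mu_j$ lies on the segment $[a,\mu_{j+1}]$. So
$\mu_j\in C_{q_j}$, and $q'_j$ exists by the choice of $\delta$. The
points $p,q'_1,\ldots,q'_m$ form the required chain.
\end{proof}

\begin{Lemma}[Closedness] \label{closed}
Let $q^n$ be a sequence in $Q$ that converges to $q$. If $p$ sees every
$q^n$, and if $0\notin[\Psi(p),\Psi(q)]$, then $p$ sees $q$.
\end{Lemma}

\begin{proof}
Since $M$ is compact and patches are open and conical, there are compact
sets $F_1,\ldots,F_N$ whose interiors cover $M$ and patches
$P_1,\ldots,P_N$ such that $F_i\times\Rplus\subset P_i$.

Subdividing a straight path from $p$ to $q^n$ gives a chain with points
$q^n_j$, parameters $s^n_j$, and patches $P_{i_1},\ldots,P_{i_m}$, in
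which
$$ q^n_{j-1},\,q^n_j\in F_{i_j}\times\Rplus . $$
If $i_j=i_k$ with $j<k$, we may discard the points
$q^n_j,\ldots,q^n_{k-1}$. Thus we can arrange that $m\leq N$. Write
$q^n_j=(x^n_j,t^n_j)$. After passing to a subsequence, $m$ and
$i_1,\ldots,i_m$ do not depend on $n$, and there are limits
$s^n_j\to s_j$ and $x^n_j\to x_j$. Put $U_j=P_{i_j}$. Because the $F_i$
are closed, $p\in U_1$, $q\in U_m$, and
$\{x_j\}\times\Rplus\subset U_j\cap U_{j+1}$ for $0<j<m$. Moreover,
$$ t^n_j\,\Psi_\alpha(x^n_j)=\Psi(q^n_j)\ \longrightarrow\
   \mu_j:=(1-s_j)\,\Psi(p)+s_j\,\Psi(q), $$
and $\mu_j\neq0$ by assumption. To obtain a chain from $p$ to $q$, it
remains to show that $\mu_j\in\Psi(U_j\cap U_{j+1})$ for $0<j<m$.

If $\Psi_\alpha(x_j)\neq0$, then $t^n_j$ converges to
$t_j=\|\mu_j\|/\|\Psi_\alpha(x_j)\|>0$, and $\mu_j=\Psi(x_j,t_j)$.

If $\Psi_\alpha(x_j)=0$, use Lemma~\ref{local}(a) to choose a patch
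$U\subset U_j\cap U_{j+1}$ that contains $(x_j,1)$. Being open and
conical, $U$ contains $q^n_j$ for large $n$. By Lemma~\ref{local}(c),
$\Psi(U)$ is the closed cone $C_{(x_j,1)}$. So $\mu_j\in\Psi(U)$.
\end{proof}

\section{Global properties of the momentum map}
\label{sec:global}

\begin{Proposition} \label{nonzero}
Suppose that $\dim T>2$. If $0\notin[\Psi(p),\Psi(q)]$, then $p$ sees $q$.
\end{Proposition}

\begin{proof}
Fix $p$ with $\Psi(p)\neq0$, and let
$\Omega=\{q\in Q\mid 0\notin[\Psi(p),\Psi(q)]\}$. This set contains
$Q\ssminus\Psi\Inv(\R\Psi(p))$, so it is connected by Lemma~\ref{codim}.
The points of $\Omega$ that $p$ sees form a subset that contains $p$, is
open by Lemma~\ref{open}, and is closed in $\Omega$ by Lemma~\ref{closed}.
This subset is therefore all of $\Omega$.
\end{proof}

\begin{Proposition} \label{zero}
Suppose that $\dim T\geq2$. Let $U$ be a patch that contains a point $p$
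with $\Psi(p)=0$. Then every point $q$ with $\Psi(q)\neq0$ is joined to a
point of $U$ by a path in the level set of $q$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{codim}, the open set $\Omega=Q\ssminus\Psi\Inv(0)$ is
connected and meets $U$. Let $S$ be the set of points of $\Omega$ that are
joined to $U$ within their level sets. It contains $U\cap\Omega$, so it is
enough to show that it is open and closed in $\Omega$.

A point $q\in\Omega$ belongs to $S$ exactly if there is a chain from $p$
to $q$ with $U_1=U$ and $s_1=\ldots=s_m=1$. So $S$ is open, by
Lemma~\ref{open}.

Let $q^n\in S$ converge to $q\in\Omega$. The values $\Psi(q^n)$ lie in
$\Psi(U)$, which is the closed cone $C_p$. Hence $\Psi(q)=\Psi(r)$ for some
$r\in U$. The point $r$ sees every point of $U$, and thus it sees every
$q^n$. By Lemma~\ref{closed}, $r$ sees $q$. Since $\Psi(r)=\Psi(q)$, this
means that $q\in S$.
\end{proof}

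We can now prove the convexity package. The parts of the theorem are
numbered as in \cite[Theorem~9.12]{CK}.

\begin{Theorem} \label{main}
Let $\Psi\co M\times\Rplus\to\ft^*$ be the contact momentum map of an
effective action of a torus $T$ on a compact connected cooriented contact
manifold $M$. Suppose that $\dim T>2$, or that $\dim T=2$ and the action
is not transverse.
\begin{enumerate}
\item
Let $p,q\in M\times\Rplus$. In the transverse case, suppose that
$0\notin[\Psi(p),\Psi(q)]$. In the nontransverse case, suppose that at
least one of $\Psi(p)$ and $\Psi(q)$ is nonzero. Then there is a path from
$p$ to $q$ whose composition with $\Psi$ is a weakly monotone
parametrization of the segment $[\Psi(p),\Psi(q)]$, which may be a single
point.
\item
The map $\Psi\co M\times\Rplus\to\image\Psi$ is open.
\item
The cone $C(\Psi)$ is convex.
\item
For every $\mu\neq0$, the level set $\Psi\Inv(\mu)$ is connected.
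\item
Let $A\subset\ft^*$ be convex. In the transverse case, suppose that
$0\notin A$. In the nontransverse case, suppose that
$A\cap\image\Psi\neq\{0\}$. Then $\Psi\Inv(A)$ is connected.
\item
The cone $C(\Psi)$ is a convex polyhedral cone.
\end{enumerate}
\end{Theorem}

As usual, the empty set counts as connected.

\begin{proof}
(1) The transverse case is Proposition~\ref{nonzero}. In the nontransverse
case, choose a patch $U$ that meets $\Psi\Inv(0)$. If one of $p$ and $q$
lies in $\Psi\Inv(0)$, choose $U$ to contain that point. By
Proposition~\ref{zero}, each of $p$ and $q$ is joined to a point of $U$
within its level set. Connecting these two points of $U$ by an affine path
gives a straight path from $p$ to $q$.

(2) Let $p,q\in Q$. If $p$ sees $q$, then $\Psi(p)\in C_q$, by
Lemma~\ref{open}. If not, then (1) implies that
$\Psi(p)\in\R\Psi(q)\subset C_q$. Thus
\begin{equation} \label{contained}
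 C(\Psi)\subset C_q \qquad\text{for every } q\in Q .
\end{equation}
By Lemma~\ref{local}(b), the image of any neighborhood of $q$ is therefore
a neighborhood of $\Psi(q)$ in $\image\Psi$.

(4) and (5). If $\Psi\Inv(A)$ is nonempty, the hypothesis on $A$ provides a
point $p\in\Psi\Inv(A)$ with $\Psi(p)\neq0$. By (1), $p$ is joined to every
point of $\Psi\Inv(A)$ by a straight path, and this path stays in
$\Psi\Inv(A)$ because $A$ is convex. This proves (5), and (4) is the case
$A=\{\mu\}$.

(3) and (6). It is enough to prove (6). Write $C=C(\Psi)$. If $\Psi(q)=0$
for some $q$, then $C=C_q$, by \eqref{contained} and Lemma~\ref{local}(c).

Suppose instead that the action is transverse, and let $\Sigma$ be the unit
sphere in $\ft^*$. The set $C\cap\Sigma$ is compact, since it is the image
of $M$ under $\Psi_\alpha/\|\Psi_\alpha\|$. By \eqref{contained} and
Lemma~\ref{local}(b), the sets $C$ and $C_q$ coincide near $\Psi(q)$. So
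there are points $q_1,\ldots,q_N$ of $Q$ and open subsets $W_1,\ldots,W_N$
of $\ft^*$ that cover $C\cap\Sigma$, such that
$W_i\cap C=W_i\cap C_{q_i}$. The convex polyhedral cone
$D=C_{q_1}\cap\ldots\cap C_{q_N}$ contains $C$, and
$$ C\cap\Sigma=D\cap\Sigma\cap(W_1\cup\ldots\cup W_N). $$
Hence $C\cap\Sigma$ is a nonempty, open, and closed subset of
$D\cap\Sigma$. By Lemma~\ref{codim}, the convex cone $D$ has nonempty
interior, so it does not lie in a line, and $D\cap\Sigma$ is connected.
We conclude that $C=D$.
\end{proof}

\section{Examples}
\label{sec:examples}

The first example shows that the dimension assumptions in
Theorem~\ref{main} cannot be weakened. It comes from Lerman's work
\cite{Le2}; see also \cite[Examples~10.6 and~10.7]{CK}.

\begin{Example}
Let $n\geq2$, and give $M=(\R/2\pi n\Z)\times(S^1)^2$ the contact form
$\cos u\,d\theta_1+\sin u\,d\theta_2$. The action of $(S^1)^2$ on the
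second factor is transverse, with $\Psi=(t\cos u,\,t\sin u)$. The action
of the first circle alone is not transverse, with $\Psi=t\cos u$. For both
actions, every nonzero level set has $n$ components.
\end{Example}

The second example justifies Remark~\ref{correction}. The manifold is an
instance of \cite[Example~10.4]{CK}, written in coordinates.

\begin{Example} \label{ex:zero}
On $(S^1)^3\times\R^3\times\C$, with coordinates $(\theta,u,z)$ and
$z=x+iy$, consider the one--form
$$ \alpha=\sum_{j=1}^3u_j\,d\theta_j+\frac12(x\,dy-y\,dx). $$
Its Liouville vector field,
$\sum u_j\partial_{u_j}+\frac12(x\partial_x+y\partial_y)$, is transverse to
the compact connected hypersurface $M=\{\|u\|^2+|z|^2=1\}$. So $\alpha$
restricts to a contact form on $M$. Let a three dimensional torus act by
rotating $\theta_1$, $\theta_2$, and $z$. The action is effective, and
$$ \Psi_\alpha=\bigl(u_1,\,u_2,\,\tfrac12|z|^2\bigr). $$
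The zero level set is given by $z=0$ and $u=(0,0,\pm1)$, so it has two
components. The ray $A=\{(0,0,c)\mid c\leq0\}$ is convex and different
from $\{0\}$, but $\Psi\Inv(A)=\Psi\Inv(0)$ is disconnected.
\end{Example}

\end{document}
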